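# A short proof of Beattie's duality theorem for pointed Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beattie proved that being coradically graded and generated in degrees 0 and 1 is a self-dual property of graded Hopf algebras. She deduced that the dual of $\mathcal B(V)\#k\Gamma$ is $\mathcal B(W)\#k\widehat\Gamma$. We prove both statements directly. The first needs one transposition in each degree. The second follows, independently of the first, from one dimension inequality used twice. We also give a short proof of her description of the duals of liftings of ranks one and two, and correct a hypothesis in rank two.

## 1. Statements, earlier proofs, and what is new

Until Section 4, $k$ is any field. "Graded" means $X=\bigoplus_{n\ge0}X(n)$ with every $X(n)$ finite-dimensional. The graded dual of a graded Hopf algebra $X$ is $\bigoplus_n X(n)^*$, with the transposed structure maps.

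Write $X_0$ for the coradical and $X_1=\Delta^{-1}(X_0\otimes X+X\otimes X_0)$. As in [B], $X$ is *coradically graded* if $X_0=X(0)$ and $X_1=X(0)\oplus X(1)$. We write $a_1\otimes a_2$ for coproducts and $v_{-1}\otimes v_0$ for coactions.

The main result of [B] is its Theorem 2.2 together with its explicit form, Corollary 2.3. These are contained in Theorems A and B respectively.

**Theorem A.** *Let $H$ be a graded Hopf algebra with $H(0)$ semisimple and cosemisimple, and let $L$ be its graded dual. Then $H$ is coradically graded and generated by $H(0)\oplus H(1)$ if and only if $L$ is coradically graded and generated by $L(0)\oplus L(1)$.*

**Theorem B.** *Let $K$ be a finite-dimensional Hopf algebra and $V$ a finite-dimensional Yetter–Drinfeld module over $K$. Give $W=V^*$ the action and coaction of $K^*$ defined by*
$$(\alpha\cdot w)(v)=\alpha(v_{-1})\,w(v_0),\qquad w_{-1}(a)\,w_0(v)=w(a\cdot v).\tag{1}$$
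*Then $W$ is a Yetter–Drinfeld module over $K^*$, and the graded dual of $\mathcal B(V)\#K$ is isomorphic to $\mathcal B(W)\#K^*$ as a graded Hopf algebra.*

To recover Corollary 2.3 of [B], let $k$ be algebraically closed of characteristic $0$ and let $K=k\Gamma$ with $\Gamma$ finite abelian, so that $K^*=k\widehat\Gamma$. Suppose $V$ has a basis $(v_i)$ with $h\cdot v_i=\chi_i(h)v_i$ and $\delta(v_i)=g_i\otimes v_i$. For the dual basis $(w_i)$, formula (1) reads
$$\gamma\cdot w_i=\gamma(g_i)w_i,\qquad \delta(w_i)=\chi_i\otimes w_i.$$
That is, $w_i\in W^{g_i}_{\chi_i}$. Theorem B does not require $K$ to be semisimple or $\mathcal B(V)$ to be finite-dimensional.

### Earlier proofs

Beattie proves Theorem A, in a form suggested by Andruskiewitsch, by an induction on the iterated coproducts $H(n)\to H(1)^{\otimes n}$, following [AS2, Lemma 5.5]. The Hopf algebras in question are Nichols' bialgebras of type one [N]. Ardizzoni and Menini [AM] characterize them in braided monoidal categories.

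I know three routes to Theorem B or its special cases.

1. Beattie applies Theorem A and decomposes the dual by Radford's theorem on Hopf algebras with a projection [R2]. She recognizes the coinvariants as a Nichols algebra by [AS1, Lemmas 2.4, 2.5], and then computes their action and coaction.
2. One can construct the dual of $\mathcal B(V)$ as a braided Hopf algebra (see [Ma, Lemma 1.5]), show that it is a Nichols algebra, and then dualize the bosonization. The middle step is the duality theorem for Nichols algebras; see [AG, 3.2.30], [AS3, Lemma 2.4] and [AHS, (1.37)].
3. For finite-dimensional $\mathcal B(V)$, Andruskiewitsch and Peña Pollastri [AP, §2] identify the braiding of $W$ with the transposed braiding and apply Radford's theorem to the dual. They then use the pre-Nichols algebra generated by the degree-one coinvariants.

### What is new

The theorems are known. The contribution is a proof that needs less.

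Our proof of Theorem B examines the dual **only in degrees 0 and 1**. This is enough to give
$$\dim\,(\mathcal B(W)\#K^*)(n)\le\dim\,(\mathcal B(V)\#K)(n).$$
Exchanging $V$ and $W$ forces equality, and equality gives the isomorphism.

The proof does not use Radford's projection theorem, coinvariants, duals of braided Hopf algebras, duality of Nichols algebras, quantum symmetrizers, or any form of Theorem A. The idea of looking at the part of the dual generated in low degrees is in [AP]. To my knowledge, closing the argument by symmetry, so that all these inputs disappear, is new.

For Theorem A my claim is more modest. The proof removes the iterated coproducts from Beattie's argument. Its idea, however, is the classical duality between primitives and indecomposables ([MM, §3], [S, §11.2]), used here without connectedness. I do not claim that idea as new.

Section 4 treats the longest proof in [B], that of its Theorem 3.6. I do not revisit the other applications in [B], such as the Drinfeld double.

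## 2. Proof of Theorem A

The coradical of a graded coalgebra lies in degree $0$ [Mo, 5.3.4]. Both $H(0)$ and $L(0)=H(0)^*$ are cosemisimple, so $H_0=H(0)$ and $L_0=L(0)$.

For $n\ge2$, let
$$d_n:H(n)\longrightarrow\bigoplus_{0<i<n}H(i)\otimes H(n-i)$$
be the coproduct with its two outer components deleted. By the definition of $H_1$,
$$H_1=H(0)\oplus H(1)\oplus\bigoplus_{n\ge2}\ker d_n .$$
The transpose of $d_n$ is the multiplication map
$$m_n:\bigoplus_{0<i<n}L(i)\otimes L(n-i)\longrightarrow L(n).$$
Hence $H$ is coradically graded if and only if every $m_n$ is onto.

Surjectivity says that each element of degree at least $2$ is a sum of products of elements of smaller positive degree. This is equivalent to $L$ being generated by $L(0)\oplus L(1)$. (For the converse direction, cut a monomial in these generators after its first factor of degree $1$.)

So $H$ is coradically graded if and only if $L$ is generated in degrees $0$ and $1$. The same holds with $H$ and $L$ exchanged, and the theorem follows. ∎

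**Remark.** Some authors define "coradically graded" by $H_n=\bigoplus_{i\le n}H(i)$ for all $n$, where $H_n=\Delta^{-1}(H_0\otimes H+H\otimes H_{n-1})$. This changes nothing. With $P=\bigoplus_{i>0}L(i)$, the recursion says that $H_n=(P^{n+1})^\perp$. If every $m_i$ is onto, then $P^{n+1}=\bigoplus_{i>n}L(i)$.

## 3. Proof of Theorem B

### Definitions

We use only the following standard constructions [AS3, §§1–2].

A *Yetter–Drinfeld module* over $K$ is a left module and left comodule such that
$$a_1v_{-1}\otimes a_2\cdot v_0=(a_1\cdot v)_{-1}\,a_2\otimes(a_1\cdot v)_0 .\tag{2}$$
The tensor algebra $T(V)$ is a graded Hopf algebra in the category of these modules, with $V$ primitive. The *Nichols algebra* $\mathcal B(V)$ is its graded Hopf quotient that has the same components in degrees $0$ and $1$ and no nonzero primitive element of degree $\ge2$.

For $R=T(V)$ or $\mathcal B(V)$, with coproduct $r\mapsto r^1\otimes r^2$, the *bosonization* $R\#K$ is the ordinary graded Hopf algebra on $R\otimes K$ given by
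$$\begin{aligned}(r\#a)(s\#b)&=r(a_1\cdot s)\#a_2b,\\ \Delta(r\#a)&=\big(r^1\#(r^2)_{-1}a_1\big)\otimes\big((r^2)_0\#a_2\big).\end{aligned}\tag{3}$$

In (1), the action and coaction on $W$ are the transposes of the coaction and action on $V$. Pairing the two sides of (2) with $\alpha\otimes w$ gives
$$(\alpha_1w_{-1})(a)\;(\alpha_2\cdot w_0)(v)=\big((\alpha_1\cdot w)_{-1}\,\alpha_2\big)(a)\;(\alpha_1\cdot w)_0(v).$$
This is (2) for $W$, so $W$ is a Yetter–Drinfeld module. Applying (1) to $(K^*,W)$ returns $(K,V)$.

Put
$$H=\mathcal B(V)\#K,\qquad H'=\mathcal B(W)\#K^*,\qquad F=T(W)\#K^*.$$
Let $L$ be the graded dual of $H$, and let $p:F\to H'$ be the quotient map.

### Step 1. A graded coideal $J$ of $H'$ lying in degrees $\ge2$ is zero.

Let $\vartheta=\mathrm{id}\otimes\varepsilon:H'\to\mathcal B(W)$ and $\pi=\varepsilon\otimes\mathrm{id}:H'\to K^*$. By (3), $\vartheta$ is a coalgebra map and $(\vartheta\otimes\pi)\Delta=\mathrm{id}$.

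Thus $\vartheta(J)$ is a graded coideal of $\mathcal B(W)$ in degrees $\ge2$. A nonzero element of its lowest degree $n$ would have no coproduct component of bidegree $(i,n-i)$ with $0<i<n$, so it would be primitive. Hence $\vartheta(J)=0$.

Also $\pi(J)=0$, because $\pi$ vanishes in positive degrees. Therefore
$$J=(\vartheta\otimes\pi)\Delta J\subseteq(\vartheta\otimes\pi)(J\otimes H'+H'\otimes J)=0 .$$

### Step 2. There is a graded bialgebra map $f:F\to L$ that is bijective in degrees 0 and 1.

Identify $L(0)=K^*=F(0)$ and $L(1)=W\otimes K^*=F(1)$. In degree one, (3) reads
$$a(v\#b)=(a_1\cdot v)\#a_2b,\qquad (v\#b)a=v\#ba,\tag{4}$$
$$\Delta(v\#a)=v_{-1}a_1\otimes(v_0\#a_2)+(v\#a_1)\otimes a_2 .\tag{5}$$
Transposition exchanges (4) and (5). Indeed, for $\ell=w\#\beta\in L(1)$ and $\alpha\in K^*$, formula (1) gives
$$\begin{aligned}
(\alpha\ell)(v\#a)&=\alpha(v_{-1}a_1)\,w(v_0)\,\beta(a_2)=(\alpha_1\cdot w)(v)\,(\alpha_2\beta)(a),\\
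(\ell\alpha)(v\#a)&=w(v)\,\beta(a_1)\,\alpha(a_2)=w(v)\,(\beta\alpha)(a),\\
\ell\big(a(v\#b)\big)&=w(a_1\cdot v)\,\beta(a_2b)=(w_{-1}\beta_1)(a)\,w_0(v)\,\beta_2(b),\\
\ell\big((v\#b)a\big)&=w(v)\,\beta(ba)=w(v)\,\beta_1(b)\,\beta_2(a).
\end{aligned}$$
So (4) and (5), written for $(K^*,W)$, hold in $L$ just as they do in $F$.

The algebra $F$ is generated by the algebra $K^*$ and the space $W$, subject only to $\alpha w=(\alpha_1\cdot w)\alpha_2$. By (4), our identifications therefore extend to a graded algebra map $f:F\to L$. It respects the coproduct on generators by (5), and it clearly respects the counit. Hence it is a bialgebra map.

### Step 3. Compare dimensions.

The kernel of $f$ is a graded coideal in degrees $\ge2$, and so is its image under $p$. By Step 1, $\ker f\subseteq\ker p$. Hence, for every $n$,
$$\dim H'(n)\ \le\ \dim f(F(n))\ \le\ \dim L(n)=\dim H(n).\tag{6}$$
Exchanging $(K,V)$ with $(K^*,W)$ gives $\dim H(n)\le\dim H'(n)$. So both inequalities in (6) are equalities.

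The first equality says that $\ker f=\ker p$. The second says that $f$ is onto. Thus
$$L\cong F/\ker f=F/\ker p\cong H'$$
as graded bialgebras, and hence as graded Hopf algebras. ∎

## 4. Duals of liftings of ranks one and two

Theorems 3.3 and 3.6 of [B] describe the dual coalgebras of certain liftings, extending Radford's results for cyclic groups [R1]. Beattie's rank-two proof analyses matrix coalgebra bases and assumes that the order $r$ below is odd and squarefree.

Andruskiewitsch and Beattie [AB] introduced the decomposition into algebras used below. Chin and Krop [CK, Theorem 3.3] determined the semisimple factors by constructing minimal left ideals. Here one central element handles the semisimple and non-semisimple factors together. It plays the role that a Casimir element plays for linked liftings in [CK, §4].

### Setting

Let $k$ be algebraically closed of characteristic $0$ and $\Gamma$ a finite abelian group. Take $g\in\Gamma$ and $\chi\in\widehat\Gamma$ such that $\chi$ and $q=\chi(g)$ both have order $r\ge2$. Let $m,n$ be prime to $r$ with $m+n\equiv0\pmod r$; this is the quantum linear space condition.

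The rank-one lifting $A_1$ is generated by $k\Gamma$ and $x$, with
$$hx=\chi(h)xh\quad(h\in\Gamma),\qquad x^r=g^r-1 .$$
The rank-two lifting $A_2$ has a further generator $y$, with
$$hy=\chi(h)^myh,\qquad xy=q^myx,\qquad y^r=g^{nr}-1 .$$
They have bases $\{hx^i\}$ and $\{hx^iy^j\}$, where $h\in\Gamma$ and $0\le i,j<r$. Replacing the power relations by $x^r=0$ and $y^r=0$ gives the bosonizations $\mathcal B(V_s)\#k\Gamma$, for $s=1,2$, where $V_s$ is the span of the skew-primitive generators [AS1].

The subgroup $\Lambda=\ker\chi$ is central in $A_s$, and $\Gamma/\Lambda$ is cyclic of order $r$, generated by $g$. Hence
$$A_s=\prod_{\xi\in\widehat\Lambda}A_s^\xi,\qquad A_s^\xi=A_s/(\lambda-\xi(\lambda):\lambda\in\Lambda).$$
The algebras $A_1^\xi\subseteq A_2^\xi$ have bases $\{g^ax^i\}$ and $\{g^ax^iy^j\}$, with $0\le a,i,j<r$. In them,
$$g^r=\xi(g^r),\qquad x^r=\eta:=\xi(g^r)-1,\qquad y^r=\eta':=\xi(g^{nr})-1 .$$
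The coalgebra $A_s^*$ is the direct sum of the $(A_s^\xi)^*$. The summand called $C(\overline\gamma)$ in [B] is the one with $\xi=\gamma|_\Lambda$. The condition $\gamma\in\Omega$ there means $\eta=0$.

**Theorem C.**

1. *If $\eta=0$, then $(A_s^\xi)^*\cong\mathcal B(V_s^*)\#k\langle\chi\rangle$ as coalgebras.*
2. *If $\eta\ne0$, then*
$$A_1^\xi\cong M_r(k),\qquad A_2^\xi\cong M_r(k)\otimes k[t]/(t^r-\eta').$$

*Proof.* (1) Here $g^r=1$ and $x^r=y^r=0$. So $A_s^\xi\cong\mathcal B(V_s)\#k[\Gamma/\Lambda]$ as algebras, and Theorem B applies.

(2) Now $x$ is invertible and $xgx^{-1}=q^{-1}g$. Conjugation by $x$ therefore permutes the $r$ primitive idempotents of $k[g]\cong k^r$ cyclically. If $e$ is one of them, the elements $x^iex^{-j}$, for $0\le i,j<r$, form a full set of matrix units. Since $\dim A_1^\xi=r^2$, we get $A_1^\xi\cong M_r(k)$.

Put
$$z=yx^{-m}g^m .$$
Conjugation by $g$ multiplies the three factors by $q^m,\ q^{-m},\ 1$. Conjugation by $x$ multiplies them by $q^m,\ 1,\ q^{-m}$. So $z$ commutes with $A_1^\xi$.

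We have $y=zu$ with $u=g^{-m}x^m\in A_1^\xi$. The element $u^r$ is a power of $q$ times $g^{-mr}x^{mr}$, so it is a nonzero scalar, say $c^r$. Then $(cz)^r=y^r=\eta'$, and $t\mapsto cz$ defines an algebra map
$$A_1^\xi\otimes k[t]/(t^r-\eta')\longrightarrow A_2^\xi .$$
Its image contains $g$, $x$ and $y$, and both sides have dimension $r^3$. So it is an isomorphism. ∎

For $s=1$ this is the coalgebra decomposition of [B, Theorem 3.3].

For $s=2$ and $\eta'\ne0$, it shows that $C(\overline\gamma)$ is a direct sum of $r$ matrix coalgebras of size $r\times r$. This is the conclusion of [B, Theorem 3.6], now for every $r\ge2$. If $\eta\neq0$ and $\eta'=0$, the coradical of $C(\overline\gamma)$ is instead a single $r\times r$ matrix coalgebra.

### A correction

Theorem 3.6 of [B] asserts its conclusion whenever $\eta\ne0$. The stronger hypothesis $\eta'\ne0$, which does appear in [CK, Theorem 3.3], is necessary.

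Take $\Gamma=\langle g\rangle$ of order $12$, with $r=3$, $m=1$ and $n=2$. All hypotheses of [B, Theorem 3.6] hold, including $g^3\ne1$ and $g^6\ne1$. The character with $\gamma(g)=-1$ has $\eta=-2$ and $\eta'=0$. So $\gamma\notin\Omega$, but $C(\overline\gamma)$ is dual to $M_3(k[t]/(t^3))$ and is not cosemisimple. This does not affect Theorems A and B.
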